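\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Base}{\mathcal O}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[The parabolic Dirichlet--Regularity dichotomy]{A short proof of the Dirichlet--Regularity dichotomy for parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L=\Div(A\nabla\cdot)-\partial_t$ be a parabolic operator with bounded measurable coefficients on a Lipschitz cylinder $\Base\times\R$. Dindo\v{s} and Nystr\"om proved that if the $L^{p'}$ Dirichlet problem for $L^*$ is solvable, then the Regularity problem for $L$ is solvable either in $L^p$ or in no $L^q$.

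We give a short proof. It needs no Hardy--Sobolev or BMO theory and no boundary comparison principle, and it treats bounded and unbounded bases together. It applies to every base with Ahlfors regular boundary, and so also removes the Lipschitz assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns boundary value problems on a cylinder $\Omega=\Base\times\R$, where $\Base\subsetneq\R^n$ is a domain, for the operators
\begin{equation}\label{op}
L=\Div(A\nabla\cdot)-\partial_t,\qquad L^*=\Div(A^T\nabla\cdot)+\partial_t .
\end{equation}
The matrix $A=A(x,t)$ is real, bounded, measurable and uniformly elliptic. We write $(R_L)_p$ for the $L^p$ Regularity problem and $(D_{L^*})_{p'}$ for the adjoint Dirichlet problem with the dual exponent (Definition \ref{def:problems}).

Dindo\v{s} and Nystr\"om \cite{DN} showed that on a Lipschitz cylinder $(D_{L^*})_{p'}$ implies $(R_L)_p$ as soon as $(R_L)_q$ is solvable for one $q\in(1,\infty)$. One may therefore attack the Regularity problem at whichever exponent is convenient, as is done in \cite{DLP}. The elliptic model is due to Shen \cite{Sh} and builds on work of Kenig and Pipher \cite{KP}. Gallegos, Mourgoglou and Tolsa \cite{GMT} extrapolated elliptic Regularity estimates on rough domains. The parabolic implication from $(R_L)_p$ to $(D_{L^*})_{p'}$ is proved in \cite{DD}.
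\medskip

Most of the work in \cite{DN} goes into lowering the exponent. Its authors construct an atomic Hardy--Sobolev space with half a time derivative, prove a new BMO characterization in order to obtain a Calder\'on--Zygmund decomposition, and identify the real interpolation spaces. The recent extension to time-varying graphs \cite{D} also passes through Hardy--Sobolev interpolation. To raise the exponent, \cite{DN} uses the boundary comparison principle and the doubling of parabolic measure. Bounded bases require a further decomposition in time and an exponential decay estimate.

We replace these tools by two observations. The first is that McShane's formula for extending a Lipschitz function from a closed set, written in the parabolic metric, gives a function that is \emph{locally Lipschitz in time} off that set. If the half derivative is measured by Strichartz's one-dimensional square function \cite{St}, this function can be estimated directly. It serves as the good part of the datum (Proposition \ref{prop:good}), and no atoms or partition of unity are needed.

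The second observation is that one estimate on solutions suffices for both directions. A single integration by parts bounds a solution, near the place where it vanishes, by an \emph{average over poles} of adjoint parabolic measure (Lemma \ref{lem:key}). The total mass of this averaged measure controls the bad part of the datum. Under $(D_{L^*})_{p'}$ the measure has an $L^p$ density, and this gives a reverse H\"older inequality. The estimate holds at every scale, including scales larger than $\diam\Base$.

Several ingredients are borrowed. The good-$\lambda$ argument of Section \ref{S:up} is Shen's \cite{Sh}, as adapted in \cite{DN}. Replacing boundary comparison by a Green identity with a cutoff follows the elliptic papers \cite{GMT,MPT}; see \cite{D,DLP2} for related parabolic local estimates. Truncation along level sets of a maximal function comes from \cite{AF,H}, and the extension formula from \cite{Mc}. The tangential maximal function and the duality bound for Marcinkiewicz integrals are devices of Fefferman and Stein \cite{FS1,FS2}.
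\medskip

Our only geometric assumption is Ahlfors regularity:
\begin{equation}\label{ADR}
\mathcal H^{n-1}(B(x,r)\cap\partial\Base)\approx r^{n-1},\qquad x\in\partial\Base,\quad 0<r<\diam\Base .
\end{equation}
For unbounded $\Base$ this means all $r>0$, as in \cite[Section 5.1]{DN}. Bounded Lipschitz domains and Lipschitz graph domains satisfy \eqref{ADR}.

\begin{theorem}\label{thm:up}
Assume \eqref{ADR} and let $1<q<p<\infty$. If $(D_{L^*})_{p'}$ and $(R_L)_q$ are solvable, then so is $(R_L)_p$.
\end{theorem}

\begin{theorem}\label{thm:down}
Assume \eqref{ADR} and let $1<p<q<\infty$. If $(R_L)_q$ is solvable, then so is $(R_L)_p$.
\end{theorem}

The dichotomy follows at once, by the first theorem if $q<p$ and by the second if $q>p$.

\begin{theorem}\label{thm:main}
Assume \eqref{ADR}, let $1<p<\infty$, and let $(D_{L^*})_{p'}$ be solvable. If $(R_L)_q$ is solvable for some $1<q<\infty$, then $(R_L)_p$ is solvable.
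\end{theorem}

In \cite{DN}, Theorem \ref{thm:up} is proved for uniform domains satisfying \eqref{ADR}, and Theorems \ref{thm:down} and \ref{thm:main} for Lipschitz domains. The extension of Theorem \ref{thm:down} to rougher bases is left open there. We do not consider time-varying domains.

Section \ref{S:def} fixes notation and treats cutoffs of boundary data. Section \ref{S:pde} recalls the classical parabolic theory and proves the main estimate on solutions. Sections \ref{S:RH} and \ref{S:up} prove Theorem \ref{thm:up}. Section \ref{S:down}, which does not depend on them, proves Theorem \ref{thm:down}.

\section{Basic definitions}\label{S:def}

\subsection{Domain}
On $\R^{n+1}$ we use the metric
\[
d\big((x,t),(x',t')\big)=\max\{|x-x'|,|t-t'|^{1/2}\},
\]
with open balls $Q(X,r)$. Put $\Sigma=\partial\Omega$ and $d\sigma=d\mathcal H^{n-1}dt$, and let $\|\cdot\|_p$ be the norm of $L^p(\Sigma,\sigma)$. The letters $Q$, $\Delta$, $r$ go together: $Q=Q(z_0,r)$ is centered on $\Sigma$, and $\Delta=\Delta(z_0,r)=Q\cap\Sigma$. Concentric dilates are written $kQ$ and $k\Delta$, and $f_\Delta=\fint_\Delta f$. By \eqref{ADR},
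\[
\sigma(\Delta)\approx r^2\min\{r,\diam\Base\}^{n-1}\le r^{n+1}\qquad(0<r<\infty).
\]
Thus $\sigma$ is doubling at all scales. The uncentered maximal operator $M$ on $\Sigma$, which we also apply to measures, satisfies the usual weak and strong bounds.

If $E\subset\Sigma$ is open and has finite measure, then $\dist(\cdot,\Sigma\setminus E)$ is bounded. Vitali's lemma gives balls $\Delta_i=\Delta(z_i,r_i)$ such that
\begin{equation}\label{cover}
E=\bigcup_i\Delta_i,\qquad 30r_i=\dist(z_i,\Sigma\setminus E),\qquad \sum_i\sigma(\Delta_i)\lesssim\sigma(E).
\end{equation}

For $X\in\Omega$ let $\delta(X)=\dist(X,\Sigma)$, and let $\hat X\in\Sigma$ be a nearest point with the same time coordinate. For $\Phi\in L^2_{\rm loc}(\Omega)$ and $z\in\Sigma$ set
\begin{gather*}
\Av[\Phi](X)=\Big(\fint_{Q(X,\delta(X)/4)}|\Phi|^2\Big)^{1/2},\qquad
N[\Phi](z)=\sup_{d(X,z)<2\delta(X)}\Av[\Phi](X),\\
N_*[\Phi](z)=\sup_{X\in\Omega}\Big(\frac{\delta(X)}{d(X,z)}\Big)^{n+1}\Av[\Phi](X).
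\end{gather*}
We have $N[\Phi]\ge\Av[\Phi](X)$ on the ball $\Delta(\hat X,\delta(X))$. This ball has measure comparable to $\delta(X)^{n+1}$ and lies in $\Delta(z,3d(X,z))$. Hence
\begin{equation}\label{NN}
N[\Phi]\lesssim N_*[\Phi]\lesssim M(N[\Phi]).
\end{equation}
The same argument applies to cones of other apertures and to the cones of \cite{DN}. All these maximal functions therefore have comparable $L^p$ norms for $p>1$.

We will also use the inequality
\begin{equation}\label{carleson}
\int_{Q\cap\Omega}|\Phi|\lesssim r\int_{6\Delta}N[\Phi]\,d\sigma\qquad(0<r<\infty).
\end{equation}
Indeed, by Fubini's theorem the left side is at most $C\int_{2Q\cap\Omega}\Av[\Phi]$. For $X\in2Q\cap\Omega$, averaging over $\Delta(\hat X,\delta(X))$ gives
\[
\Av[\Phi](X)\lesssim\int_{6\Delta}N[\Phi](z)\,d(X,z)^{-n-1}\,d\sigma(z),
\]
and $\int_{2Q}d(X,z)^{-n-1}dX\lesssim r$.

\subsection{Half time derivative}
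A function $g\ge0$ is a \emph{spatial Haj\l{}asz gradient} of $f:\Sigma\to\R$ if
\[
|f(x,t)-f(y,t)|\le|x-y|\,\big(g(x,t)+g(y,t)\big)
\]
for all $(x,t),(y,t)$ outside a $\sigma$-null set. Let $D_t^{1/2}$ be the operator with symbol $|\tau|^{1/2}$. As in \cite{DN}, the space of Regularity data has the seminorm
\[
\|f\|_{\dot L^p_{1,1/2}}=\inf_g\|g\|_p+\|D^{1/2}_tf\|_p .
\]
For $z=(x,t)\in\Sigma$ define
\begin{gather*}
\beta f(z,r)=\frac1r\fint_{|t'-t|<r^2}|f(x,t')-f(x,t)|\,dt',\qquad
Sf(z)=\Big(\int_0^\infty\beta f(z,r)^2\,\frac{dr}r\Big)^{1/2},\\
[f]_p=\inf_g\|g\|_p+\|Sf\|_p .
\end{gather*}
Both $\beta$ and $S$ are sublinear in $f$, and
\begin{equation}\label{mono}
\beta f(z,r)\le8\,\beta f(z,\ell)\qquad(r\le\ell\le2r).
\end{equation}

Strichartz \cite{St} proved that for $1<p<\infty$ and $h\in L^p(\R)$, one has $D_t^{1/2}h\in L^p$ if and only if $Sh\in L^p$, and that the two norms are comparable. (The terms $\|h\|_{L^p}$ in the inhomogeneous statement disappear under scaling.) The bound $\|Sh\|_{L^p}\lesssim\|D_t^{1/2}h\|_{L^p}$ extends to the homogeneous space by density and Fatou's lemma. Integrating in $x$, we obtain
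\begin{equation}\label{strichartz}
[f]_p\lesssim\|f\|_{\dot L^p_{1,1/2}},\qquad\text{and}\qquad
[f]_p\approx\|f\|_{\dot L^p_{1,1/2}}\ \text{ if } f\in C_c(\Sigma).
\end{equation}

\subsection{The Dirichlet and Regularity problems}
Let $\omega^X$ and $\omega_*^X$ be the parabolic measures of $L$ and $L^*$ (Proposition \ref{prop:classical}). The solutions with continuous datum $f$ are $u_f(X)=\int f\,d\omega^X$ and $u^*_f(X)=\int f\,d\omega_*^X$.

\begin{definition}\label{def:problems}
Let $1<p<\infty$. The problem $(D_{L^*})_{p'}$ is \emph{solvable} if $\|N[u_h^*]\|_{p'}\lesssim\|h\|_{p'}$ for all $h\in C_c(\Sigma)$. The problem $(R_L)_p$ is \emph{solvable} if, for every continuous $f\in\dot L^p_{1,1/2}$, the solution $u_f$ is defined and
\[
\|N[\nabla u_f]\|_p\lesssim\|f\|_{\dot L^p_{1,1/2}} .
\]
\end{definition}

Lemma \ref{lem:reduce} will show that it is enough to test $(R_L)_p$ on compactly supported data.

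\subsection{Localization}
In this subsection $1<p<\infty$, and $f$ is continuous with $[f]_p<\infty$.

\begin{lemma}\label{lem:H}
There is a lower semicontinuous function $H\ge M(Sf)$ with $\|H\|_p\lesssim[f]_p$ such that
\begin{align}
|f(z)-f_\Delta|&\le rH(z)&&\text{for all $\Delta$ and all $z\in3\Delta$},\label{H1}\\
|f(z)-f(z')|&\le d(z,z')\max\{H(z),H(z')\}&&\text{for all $z\ne z'$}.\label{H2}
\end{align}
\end{lemma}

\begin{proof}
Let $G=g+Sf$, where $g$ is a spatial Haj\l{}asz gradient with $\|g\|_p\le2[f]_p$. A ball $\Delta$ is a product $B\times I$. By \eqref{mono}, for $(y,t)\in\Delta$,
\[
\fint_I|f(y,t)-f(y,t')|\,dt'\lesssim r\,\beta f((y,t),2r)\lesssim r\,Sf(y,t).
\]
Passing from $(x,t)$ to $(y,t')$ through $(y,t)$ and averaging, we get $\fint_\Delta|f-f_\Delta|\lesssim r\fint_\Delta G$. Let $z\in3\Delta$ and sum this inequality over the balls $\Delta(z,2^{2-j}r)$, $j\ge0$. Since $f$ is continuous, the result is $|f(z)-f_\Delta|\lesssim rMG(z)$. Taking $\Delta=\Delta(z,d(z,z'))$, we see that a large multiple $H$ of $MG$ satisfies \eqref{H2} as well as \eqref{H1}.
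\end{proof}

For each $Q$ fix $\varphi_Q\in C_c^\infty(2Q)$ with $0\le\varphi_Q\le1$, $\varphi_Q=1$ on $Q$, and $r|\nabla\varphi_Q|+r^2|\partial_t\varphi_Q|\lesssim1$.

\begin{lemma}\label{lem:cutoff}
For $1<q\le p$ and $c\in\R$,
\[
[(f-c)\varphi_Q]_q\lesssim\big\|H+r^{-1}|f-c|\big\|_{L^q(3\Delta)} .
\]
In particular, by \eqref{H1}, $[(f-f_\Delta)\varphi_Q]_q\lesssim\|H\|_{L^q(3\Delta)}$.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_Q$, $h=(f-c)\varphi$ and $H_1=H+r^{-1}|f-c|$. Then
\[
|h(z)-h(z')|\le\varphi(z')|f(z)-f(z')|+|f(z)-c|\,|\varphi(z)-\varphi(z')| .
\]
Using this with $z\in2\Delta$, together with \eqref{H2}, we see that $CH_1\one_{2\Delta}$ is a spatial Haj\l{}asz gradient of $h$. Since $\beta\varphi(z,\ell)\lesssim\min\{\ell/r^2,1/\ell\}$, the same inequality gives
\[
Sh\le Sf+|f-c|\,S\varphi\lesssim H_1\qquad\text{a.e. on }3\Delta.
\]
Let $t_0$ be the time coordinate of the center of $\Delta$. Outside $3\Delta$, the function $Sh$ vanishes unless $|t-t_0|\ge9r^2$, and in that case
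\[
Sh(x,t)\lesssim|t-t_0|^{-3/2}\|h(x,\cdot)\|_{L^1(\R)}\lesssim|t-t_0|^{-3/2}\,r^{2/q'}\|h(x,\cdot)\|_{L^q(\R)} .
\]
Thus $\|Sh\|_{L^q(\Sigma\setminus3\Delta)}\lesssim r^{-1}\|h\|_q\le\|H_1\|_{L^q(3\Delta)}$.
\end{proof}

\section{Parabolic results}\label{S:pde}

We quote two groups of standard facts. Both hold for $L$ and, with time reversed, for $L^*$. Solutions are continuous weak solutions. A solution that vanishes on part of $\Sigma$ is extended by zero across that part.

\begin{proposition}[Caccioppoli and Moser estimates; see {\cite[Chapter VI]{Li}}]\label{prop:local}
Let $P=Q(Y,\ell)$ be any ball of $\R^{n+1}$. If $u$ is a solution in $2P\cap\Omega$ that vanishes continuously on $2P\cap\Sigma$, then
\[
\sup_P|u|+\ell\Big(\fint_P|\nabla u|^2\Big)^{1/2}\lesssim\fint_{2P}|u| .
\]
Moreover, $\zeta u\in L^2(\R;H^1_0(\Base))$ for $\zeta\in C_c^\infty(2P)$.
\end{proposition}

These are the interior estimates for the subsolutions $(|u|-\varepsilon)^+$, so they need no assumption on $\Base$. The next facts use only that $\R^n\setminus\Base$ satisfies the capacity density condition at every scale. That condition follows from \eqref{ADR} at scales up to $2\diam\Base$ and is trivial at larger scales.

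\begin{proposition}[The continuous Dirichlet problem; see \cite{Ar,Z,GH,HHK}]\label{prop:classical}\leavevmode
\begin{enumerate}
\item[(a)] There are probability measures $\omega^X$ on $\Sigma$ such that, for bounded continuous $f$, the function $u_f$ is a solution, is continuous on $\overline\Omega$, and equals $f$ on $\Sigma$. If $\varphi\in C_c^\infty(\R^{n+1})$, then $u_\varphi-\varphi$ lies in $L^2_{\rm loc}(\R;H_0^1(\Base))$ and vanishes for large negative $t$.
\item[(b)] For some $\alpha>0$ we have $\omega^X(\Sigma\setminus\Delta(z,r))\lesssim(d(X,z)/r)^\alpha$ for all $X\in\Omega$, $z\in\Sigma$ and $r>0$.
\item[(c)] A bounded subsolution that is continuous on $\overline\Omega$ and nonpositive on $\Sigma$ is nonpositive.
\item[(d)] Let $\Phi$ be bounded, with compact support in $\Omega$. The solution $v\in L^2_{\rm loc}(\R;H^1_0(\Base))$ of $L^*v=-\Phi$ that vanishes for large positive $t$ is continuous on $\overline\Omega$, vanishes on $\Sigma$, and satisfies $|v|\le\int_\R\|\Phi(\cdot,t)\|_{L^\infty}\,dt$.
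\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:sup}
If a solution $u$ in $\Omega$ vanishes continuously on $2\Delta$, then
\[
\sup_{Q\cap\Omega}|u|\lesssim r\fint_{12\Delta}N[\nabla u]\,d\sigma .
\]
\end{lemma}

\begin{proof}
Let $B$ be the spatial projection of $2Q$. On almost every time slice of $2Q$ we have $\int_B|u|\lesssim r\int_B|\nabla u|$. If $2r>\diam\Base$, this holds because the slice has compact support in $B$. Otherwise it follows from \eqref{ADR}, the usual Poincar\'e inequality and the trace inequality of Meyers and Ziemer \cite{MZ},
\[
\int_{B\cap\partial\Base}\Big|u-\fint_Bu\Big|\,d\mathcal H^{n-1}\lesssim\int_B|\nabla u| ,
\]
which requires only the upper bound in \eqref{ADR}. Proposition \ref{prop:local} and \eqref{carleson} now give
\[
\sup_{Q\cap\Omega}|u|\lesssim r^{-n-1}\int_{2Q\cap\Omega}|\nabla u|\lesssim r^{-n}\int_{12\Delta}N[\nabla u]\,d\sigma .
\]
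It remains to recall that $\sigma(12\Delta)\lesssim r^{n+1}$.
\end{proof}

\begin{lemma}\label{lem:reduce}
The problem $(R_L)_p$ is solvable if and only if
\begin{equation}\label{Rp}
\|N[\nabla u_f]\|_p\lesssim[f]_p
\end{equation}
for all $f\in C_c(\Sigma)$. In that case, for every continuous $f$ with $[f]_p<\infty$, the integral $u_f$ converges, is a solution with boundary values $f$, and satisfies \eqref{Rp}.
\end{lemma}

\begin{proof}
By \eqref{strichartz}, it is enough to deduce the last sentence from \eqref{Rp} for $C_c(\Sigma)$. If solutions converge pointwise and locally boundedly, then their gradients converge in $L^2_{\rm loc}(\Omega)$ by Proposition \ref{prop:local}. Bounds for $\|N[\nabla u]\|_p$ therefore pass to the limit by Fatou's lemma.

If $f$ is bounded, the functions $f_{k\Delta}+(f-f_{k\Delta})\varphi_{kQ}$ converge to $f$ pointwise and boundedly as $k\to\infty$. Lemma \ref{lem:cutoff} then gives \eqref{Rp} for $f$.

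For general $f$, note that composition with a $1$-Lipschitz function does not increase $[\,\cdot\,]_p$. We may thus assume $f\ge0$, and $f_k=\min\{f,k\}$ satisfies $[f_k]_p\le[f]_p$. Given $Q$, the differences $u_{f_k}-u_{f_l}$ vanish on $2\Delta$ for large $k,l$. By Lemma \ref{lem:sup}, the increasing sequence $u_{f_k}$ is bounded on $Q\cap\Omega$. By Proposition \ref{prop:local}, it converges uniformly on $\frac12Q\cap\overline\Omega$. Its limit is $u_f$ by monotone convergence.
\end{proof}

We come to the estimate behind both theorems. Associate with $Q$ the measure
\[
\mu_Q=\frac1r\int_{5Q\cap\Omega}\omega_*^Y\,dY .
\]
By \eqref{carleson}, for bounded continuous $h$,
\begin{equation}\label{mu}
\Big|\int h\,d\mu_Q\Big|\le\frac1r\int_{5Q\cap\Omega}|u_h^*|\lesssim\int_{30\Delta}N[u_h^*]\,d\sigma .
\end{equation}
Taking $h=1$ gives $\mu_Q(\Sigma)\lesssim\sigma(\Delta)$.

For $X\in\Omega$ put $W_X=Q(X,\delta(X)/2)$ and $\Delta_X=\Delta(\hat X,2K\delta(X))$. Here the constant $K$ is fixed, using Proposition \ref{prop:classical}(b), so that
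\begin{equation}\label{bourgain}
\omega_*^Y\big(\tfrac12\Delta_X\big)\ge\tfrac12\qquad\text{for }Y\in2W_X .
\end{equation}
Since $\Delta_X\subset\Delta(z,(2K+2)d(X,z))$, every measure $\nu$ on $\Sigma$ satisfies
\begin{equation}\label{Mnu}
\nu(\Delta_X)\lesssim d(X,z)^{n+1}M\nu(z)\qquad(z\in\Sigma).
\end{equation}

\begin{lemma}\label{lem:key}
Let $Q$ have any radius $r>0$, and let $X\in\Omega$. Suppose that either
\begin{enumerate}
\item[(i)] $X\in Q$, and $u$ solves $Lu=0$ in $\Omega$ and vanishes continuously on $5\Delta$; or
\item[(ii)] $X\notin10Q$ and $u=u_{\varphi_Q}$.
\end{enumerate}
Then
\[
\Av[\nabla u](X)\lesssim\frac1{\delta(X)}\fint_{W_X}|u|
\lesssim\frac{\sup_{5Q\cap\Omega}|u|}{r}\cdot\frac{\mu_Q(\Delta_X)}{\delta(X)^{n+1}} .
\]
\end{lemma}

\begin{proof}
The first inequality is Proposition \ref{prop:local}. For the second, write $\delta=\delta(X)$ and $W=W_X$. Let $v$ solve $L^*v=-\one_W\sgn u$, as in Proposition \ref{prop:classical}(d), so that $|v|\le\delta^2/2$.

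Let $\psi=\varphi_{Q(\hat X,K\delta)}$. By \eqref{bourgain}, the function $(|v|-\delta^2u_\psi^*)^+$ vanishes on $2W$. It is therefore a bounded subsolution for $L^*$ in all of $\Omega$, and it vanishes on $\Sigma$. The maximum principle gives
\begin{equation}\label{v}
|v(Y)|\le\delta^2u^*_\psi(Y)\le\delta^2\omega_*^Y(\Delta_X)\qquad(Y\in\Omega).
\end{equation}

Choose $\zeta\in C_c^\infty(4Q)$ with $\zeta=1$ on $3Q$ and $r|\nabla\zeta|+r^2|\partial_t\zeta|\lesssim1$. Set $\eta=\zeta$ in case (i) and $\eta=1-\zeta$ in case (ii). In both cases $\eta=1$ on $W$, the annulus $\mathcal A=5Q\setminus2Q$ is disjoint from $W$, and $u$ vanishes on $\mathcal A\cap\Sigma$. Also, $\eta u$ lies in $L^2_{\rm loc}(\R;H_0^1(\Base))$, vanishes for large negative $t$, and satisfies
\[
-L(\eta u)=u\,\partial_t\eta-A\nabla u\cdot\nabla\eta-\Div(uA\nabla\eta).
\]
Pairing this equation with $v$, we find
\[
\int_W|u|=\int_\Omega\big(uv\,\partial_t\eta-v\,A\nabla u\cdot\nabla\eta+u\,A\nabla\eta\cdot\nabla v\big).
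\]
The integrand vanishes outside $4Q\setminus3Q$. Cover this set by a bounded number of balls $P$ of radius $r/2$ centered in it. Each $2P$ lies in $\mathcal A$, so Proposition \ref{prop:local} applies there to both $u$ and $v$. By the Cauchy--Schwarz inequality and \eqref{v},
\[
\int_W|u|\lesssim\frac{\sup_{5Q\cap\Omega}|u|}{r^2}\int_{\mathcal A\cap\Omega}|v|
\le\frac{\sup_{5Q\cap\Omega}|u|}{r}\,\delta^2\mu_Q(\Delta_X).
\]
Divide by $\delta|W|\approx\delta^{n+3}$.
\end{proof}

\section{Reverse H\"older inequality}\label{S:RH}

The following inequality holds for balls of every radius, whether or not $\Base$ is bounded.

\begin{theorem}\label{thm:RH}
Suppose that $(D_{L^*})_{p'}$ is solvable. There are $s>p$ and $\kappa\ge1$ with the following property. If $f\in C_c(\Sigma)$ is constant on $\kappa\Delta$ and $w=N_*[\nabla u_f]$ is locally integrable, then
\[
\Big(\fint_\Delta w^s\Big)^{1/s}\lesssim\fint_{\kappa\Delta}w .
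\]
\end{theorem}

\begin{proof}
By \eqref{mu}, H\"older's inequality and $(D_{L^*})_{p'}$, we have $|\int h\,d\mu_Q|\lesssim\sigma(\Delta)^{1/p}\|h\|_{p'}$ for all $h\in C_c(\Sigma)$. Hence $\mu_Q$ has a density in $L^p$, and
\begin{equation}\label{mup}
\|M\mu_Q\|_p\lesssim\sigma(\Delta)^{1/p}.
\end{equation}

Suppose first that $f$ equals a constant $c$ on $10\Delta$. Put $u=u_f-c$ and $m=\fint_{60\Delta}w$. By Lemma \ref{lem:sup} and \eqref{NN}, $\sup_{5Q\cap\Omega}|u|\lesssim rm$.

Let $z\in\frac12\Delta$ and consider the supremum defining $w(z)$. The points $X\in Q$ contribute at most $Cm\,M\mu_Q(z)$, by Lemma \ref{lem:key}(i) and \eqref{Mnu}. If $X\notin Q$, then $d(X,z)\approx d(X,z')$ for all $z'\in\frac12\Delta$, so these points contribute at most $C\inf_{\frac12\Delta}w\lesssim m$. Thus $w\lesssim m(1+M\mu_Q)$ on $\frac12\Delta$. Using \eqref{mup} and renaming the ball, we conclude that
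\begin{equation}\label{RHp}
\Big(\fint_{\Delta}w^p\Big)^{1/p}\le C\fint_{120\Delta}w
\end{equation}
whenever $f$ is constant on $120\Delta$.

We now use the local Gehring lemma for doubling metric measure spaces (\cite[Theorem 3.22]{BB}, \cite{ZG}). It states that if a locally integrable $w\ge0$ satisfies \eqref{RHp} for all balls with $120\Delta$ contained in a given open set, then $(\fint_\Delta w^s)^{1/s}\le C'\fint_{\kappa\Delta}w$ for all balls with $\kappa\Delta$ contained in that set. Here $s>p$, $\kappa$ and $C'$ depend only on $p$, $C$ and the doubling constant. This proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:up}}\label{S:up}

By Lemma \ref{lem:reduce}, it suffices to prove \eqref{Rp} for $f\in C_c(\Sigma)$ with $[f]_p<\infty$. Let $H$ be as in Lemma \ref{lem:H} and let $s,\kappa$ be as in Theorem \ref{thm:RH}. Set
\[
w=N_*[\nabla u_f],\qquad J=(M(H^q))^{1/q},\qquad E(\lambda)=\{Mw>\lambda\}.
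\]
Since $q<p$, we have $\|J\|_p\lesssim[f]_p$. Lemma \ref{lem:cutoff}, with $c=0$ and $Q$ containing the support of $f$, shows that $[f]_q<\infty$. Hence $Mw\in L^q$, by $(R_L)_q$ and \eqref{NN}.

\begin{lemma}\label{lem:goodlambda}
There is a constant $C$ such that, for all sufficiently large $\Lambda$ and all $\lambda>0$,
\[
\sigma(E(\Lambda\lambda))\le C\Lambda^{-s}\sigma(E(\lambda))+\sigma\{J>\Lambda^{-s}\lambda\}.
\]
\end{lemma}

\begin{proof}
Cover $E(\lambda)$ by balls $\Delta_i$ as in \eqref{cover}. It is enough to show that $\sigma(\Delta_i\cap E(\Lambda\lambda))\lesssim\Lambda^{-s}\sigma(\Delta_i)$ whenever $J\le\Lambda^{-s}\lambda$ at some point of $\Delta_i$.

The ball $\Delta=31\Delta_i$ contains a point where $Mw\le\lambda$. So does a fixed dilate of any ball that meets both $\Delta_i$ and $\Sigma\setminus\Delta$. For large $\Lambda$ it follows that
\begin{equation}\label{loc}
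\Delta_i\cap E(\Lambda\lambda)\subset\{M(w\one_\Delta)>\Lambda\lambda\}.
\end{equation}
Put $f_1=(f-f_{\kappa\Delta})\varphi_{\kappa Q}$, $f_2=f-f_1$ and $w_k=N_*[\nabla u_{f_k}]$. Then $w\le w_1+w_2$ and $w_2\le w+w_1$. By $(R_L)_q$ and Lemma \ref{lem:cutoff},
\[
\fint_{\kappa\Delta}w_1\le\Big(\fint_{\kappa\Delta}w_1^q\Big)^{1/q}\lesssim\Big(\fint_{3\kappa\Delta}H^q\Big)^{1/q}\le\Lambda^{-s}\lambda .
\]
Since $f_2$ is constant on $\kappa\Delta$, Theorem \ref{thm:RH} gives
\[
\Big(\fint_\Delta w_2^s\Big)^{1/s}\lesssim\fint_{\kappa\Delta}(w+w_1)\lesssim\lambda .
\]
Apply the weak $(1,1)$ bound for $M$ to $w_1\one_\Delta$ and the weak $(s,s)$ bound to $w_2\one_\Delta$. The set on the right of \eqref{loc} then has measure at most $C\Lambda^{-s}\sigma(\Delta_i)$.
\end{proof}

The integral $I(R)=\int_0^R\lambda^{p-1}\sigma(E(\lambda))\,d\lambda$ is finite, because $Mw\in L^q$ and $q<p$. By Lemma \ref{lem:goodlambda},
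\[
I(R)\le I(\Lambda R)\le C\Lambda^{p-s}I(R)+C_\Lambda\|J\|_p^p .
\]
Fix $\Lambda$ with $C\Lambda^{p-s}\le\frac12$, absorb the first term, and let $R\to\infty$. We obtain $\|N[\nabla u_f]\|_p\lesssim\|Mw\|_p\lesssim\|J\|_p\lesssim[f]_p$. \qed

\section{Truncation and Theorem \ref{thm:down}}\label{S:down}

\subsection{Lipschitz truncation}
Let $1<p<\infty$, let $f\in C_c(\Sigma)$ with $[f]_p<\infty$, and let $H$ be as in Lemma \ref{lem:H}. For $\lambda>0$ put
\[
E_\lambda=\{H>\lambda\},\qquad F_\lambda=\Sigma\setminus E_\lambda,\qquad\rho_\lambda=\dist(\cdot,F_\lambda).
\]
The set $E_\lambda$ is open and has finite measure, so $\rho_\lambda$ is bounded. Fix $\lambda$, write $\rho=\rho_\lambda$, and define
\[
f_\lambda(z)=\inf_{\xi\in F_\lambda}\big(f(\xi)+\lambda\,d(z,\xi)\big),\qquad b=f-f_\lambda .
\]
The function $f_\lambda$ is bounded and $\lambda$-Lipschitz for $d$. By \eqref{H2} it equals $f$ on $F_\lambda$. We need two more pointwise facts.

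First, if $z=(x,t)$ and $z'=(x,t')$, then for every $\xi$
\begin{equation}\label{dsq}
|d(z,\xi)^2-d(z',\xi)^2|\le|t-t'| .
\end{equation}
For $z\in E_\lambda$ and $\xi\in F_\lambda$ this gives $|d(z,\xi)-d(z',\xi)|\le|t-t'|/\rho(z)$, and hence $|f_\lambda(z)-f_\lambda(z')|\le\lambda|t-t'|/\rho(z)$. Together with the Lipschitz bound, this yields
\begin{equation}\label{smooth}
\beta f_\lambda(z,r)\le\lambda\min\{1,r/\rho(z)\}\qquad(z\in\Sigma),
\end{equation}
where the minimum is $1$ if $\rho(z)=0$.

Second, at every point of $\Sigma$,
\begin{equation}\label{bsize}
|b|\lesssim\sum_{j\ge0}2^j\lambda\,\rho_{2^j\lambda}\lesssim\rho H\one_{E_\lambda} .
\end{equation}
To see this, fix $z$ and let $\xi_j$ be a point of $F_{2^j\lambda}$ nearest to $z$. Then $\xi_j\to z$, because $H$ is finite on a dense set. We have $|f_\lambda(z)-f(\xi_0)|\le\lambda\rho(z)$, and \eqref{H2} gives $|f(\xi_{j+1})-f(\xi_j)|\le2^{j+2}\lambda\rho_{2^j\lambda}(z)$. Summing proves the first inequality. The second holds because $\rho_{2^j\lambda}\le\rho$, and $\rho_{2^j\lambda}(z)=0$ once $2^j\lambda\ge H(z)$.

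\begin{proposition}[The good part]\label{prop:good}
Let $1<q<\infty$ and $a=\max\{1,q/2\}$. Then
\[
[f_\lambda]_q^q\lesssim\int_{F_\lambda}H^q\,d\sigma+\lambda^{q-a}\int_{E_\lambda}H^a\,d\sigma .
\]
\end{proposition}

\begin{proof}
The function $\min\{H,\lambda\}$ is a spatial Haj\l{}asz gradient of $f_\lambda$: use \eqref{H2} if both points lie in $F_\lambda$, and the Lipschitz bound otherwise. Its $L^q$ norm satisfies the stated estimate, so it remains to bound $Sf_\lambda$. Set
\[
U(z)=\Big(\int_{\rho(z)}^\infty\min\{\lambda,\beta b(z,r)\}^2\,\frac{dr}r\Big)^{1/2},\qquad
V(z)=\int_{\rho(z)}^\infty\beta b(z,r)\,\frac{dr}r .
\]
Since $M$ is bounded on $L^q$, the proposition follows from the two estimates
\begin{gather}
Sf_\lambda\lesssim\min\{H,\lambda\}+MU\quad\text{a.e.},\label{claim1}\\
\|U\|_q^q\lesssim\lambda^{q-a}\|H\one_{E_\lambda}\|_a^a .\label{claim2}
\end{gather}

\emph{Proof of \eqref{claim1}.} By \eqref{smooth} and sublinearity, $\beta f_\lambda\le\beta f+\min\{\lambda,\beta b\}$. We use this for $r>\rho$ and \eqref{smooth} for $r\le\rho$, and obtain
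\begin{equation}\label{Sf}
Sf_\lambda\le\lambda\one_{E_\lambda}+Sf+U .
\end{equation}
This proves \eqref{claim1} on $F_\lambda$. Now let $z\in E_\lambda$ and $z'\in\Delta(z,2\rho(z))$. Since $f_\lambda$ is $\lambda$-Lipschitz and $d$ is invariant under time translations,
\[
\beta f_\lambda(z,r)\le\beta f_\lambda(z',r)+4\lambda\rho(z)/r .
\]
Using this for $r>\rho(z)$, \eqref{smooth} for $r\le\rho(z)$, and then \eqref{Sf}, we get
\[
Sf_\lambda(z)\le4\lambda+Sf_\lambda(z')\le5\lambda+Sf(z')+U(z').
\]
Average in $z'$. The ball $\Delta(z,2\rho(z))$ meets $F_\lambda$ and $H\ge M(Sf)$, so the average of $Sf$ is at most $\lambda$. Thus $Sf_\lambda(z)\le6\lambda+MU(z)$.

\emph{Proof of \eqref{claim2}.} By \eqref{mono}, $\beta b(z,r)\lesssim V(z)$ for $r>\rho(z)$. Hence $U^2\lesssim\min\{\lambda,V\}V$. As $q/2\le a\le q$, this gives $U^q\lesssim\lambda^{q-a}V^a$. It remains to show that $\|V\|_a\lesssim\|H\one_{E_\lambda}\|_a$.

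For $z=(x,t)$ we have
\[
\beta b(z,r)\le\frac{|b(z)|}r+\frac1{r^3}\int_{|t'-t|<r^2}|b(x,t')|\,dt' .
\]
Integrate over $r>\rho(z)$ and use \eqref{bsize}. Since $\rho(x,t')^2\le\rho(z)^2+|t-t'|$ by \eqref{dsq}, the result is
\[
V(z)\lesssim(H\one_{E_\lambda})(z)+\int_\R\frac{\rho(x,t')}{(\rho(x,t')^2+|t-t'|)^{3/2}}\,(H\one_{E_\lambda})(x,t')\,dt' .
\]
For fixed $(x,t')\in E_\lambda$, the kernel is a decreasing function of $|t-t'|$ with integral $4$. Its integral in $t$ against a function $h(x,t)\ge0$ is therefore at most $4M^th(x,t')$, where $M^t$ is the maximal operator in time. Consequently
\[
\int_\Sigma Vh\,d\sigma\lesssim\int_{E_\lambda}H\,(h+M^th)\,d\sigma\lesssim\|H\one_{E_\lambda}\|_a\|h\|_{a'} ,
\]
because $1<a'\le\infty$. The claim follows by duality.
\end{proof}

The bad part is handled without any solvability hypothesis.

\begin{proposition}[The bad part]\label{prop:bad}
We have
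\[
\sigma\{N[\nabla u_b]>\lambda\}\lesssim\frac1\lambda\int_{E_\lambda}H\,d\sigma .
\]
\end{proposition}

\begin{proof}
For each $j\ge0$, cover $E_{2^j\lambda}$ as in \eqref{cover}, and let $Q_{ji}=Q(z_{ji},r_{ji})$ be the corresponding balls of $\R^{n+1}$. Then $\rho_{2^j\lambda}\le31\sum_ir_{ji}\varphi_{Q_{ji}}$ on $\Sigma$. Integrating \eqref{bsize} against parabolic measure gives
\[
|u_b|\lesssim\sum_{j,i}2^j\lambda\,r_{ji}\,u_{\varphi_{Q_{ji}}}\qquad\text{in }\Omega .
\]
By \eqref{mu} and \eqref{cover}, the measure $\nu=\sum_{j,i}2^j\lambda\,\mu_{Q_{ji}}$ has mass
\[
\nu(\Sigma)\lesssim\sum_{j\ge0}2^j\lambda\,\sigma(E_{2^j\lambda})\lesssim\int_{E_\lambda}H\,d\sigma .
\]

Let $z\in F_\lambda$ and $d(X,z)<2\delta(X)$. Since $z\notin E_{2^j\lambda}$,
\[
30r_{ji}\le d(z,z_{ji})\le2\delta(X)+d(X,z_{ji})\le3d(X,z_{ji}).
\]
So $X\notin10Q_{ji}$ for all $j$ and $i$. Proposition \ref{prop:local}, Lemma \ref{lem:key}(ii) applied to each term, and \eqref{Mnu} give
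\[
\Av[\nabla u_b](X)\lesssim\frac1{\delta(X)}\fint_{W_X}|u_b|\lesssim\frac{\nu(\Delta_X)}{\delta(X)^{n+1}}\lesssim M\nu(z).
\]
Thus $N[\nabla u_b]\lesssim M\nu$ on $F_\lambda$. The proposition follows from the weak $(1,1)$ bound for $M$ and the inequality $\sigma(E_\lambda)\le\lambda^{-1}\int_{E_\lambda}H$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:down}}
Let $(R_L)_q$ be solvable and put $a=\max\{1,q/2\}$. It suffices to prove $(R_L)_p$ for $a<p<q$, since finitely many such steps reach any exponent in $(1,q)$.

Let $f\in C_c(\Sigma)$ with $[f]_p<\infty$, and for each $\lambda>0$ split $f=f_\lambda+b$ as above. By Lemma \ref{lem:reduce}, $\|N[\nabla u_{f_\lambda}]\|_q\lesssim[f_\lambda]_q$. Chebyshev's inequality and Propositions \ref{prop:good} and \ref{prop:bad} give
\begin{align*}
\sigma\{N[\nabla u_f]>2\lambda\}&\lesssim\lambda^{-q}[f_\lambda]_q^q+\lambda^{-1}\int_{\{H>\lambda\}}H\,d\sigma\\
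&\lesssim\lambda^{-q}\int_{\{H\le\lambda\}}H^q\,d\sigma+\lambda^{-a}\int_{\{H>\lambda\}}H^a\,d\sigma .
\end{align*}
Multiply by $\lambda^{p-1}$ and integrate over $\lambda>0$. Since $a<p<q$, we obtain
\[
\|N[\nabla u_f]\|_p^p\lesssim\|H\|_p^p\lesssim[f]_p^p .
\]
By Lemma \ref{lem:reduce}, $(R_L)_p$ is solvable. This proves Theorem \ref{thm:down}, and with it Theorem \ref{thm:main}. \qed

\end{document}
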